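\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Lap}{\mathcal L}
\newcommand{\A}{\mathcal A}
\numberwithin{equation}{section}
\title[Mittag-Leffler functions and Dagum correlations]{Exact positivity ranges for Mittag-Leffler functions and Dagum correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33E12, 26A48; Secondary 26A33, 42A82, 44A10}
\keywords{Mittag-Leffler function, real zeros, Dagum family, complete monotonicity, fractional derivative, renewal measure}

\begin{document}
\begin{abstract}
For $1<a<2$, we determine the values $b>0$ for which the Mittag-Leffler function $E_{a,b}$ has no real zeros.
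We also complete the classification of completely monotonic Dagum correlations left open by Berg, Mateu and Porcu, and prove their two conjectures on the underlying threshold.
In both problems the critical parameter is the only one at which the first zero is multiple.
Each boundary is a single real analytic arc, given by an explicit initial value problem.
The main step shows that a multiple first zero forces strict positivity at all later points; it combines Marchaud's formula with a renewal measure.
A moment identity at that zero improves the known positivity range of the three-parameter Mittag-Leffler function.
We obtain the exact leading behavior of both boundaries at $a=1$ and $a=2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

A Mittag-Leffler function of order between one and two is, on the negative axis, the sum of a damped oscillation and an algebraic tail.
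Any trough of the oscillation could in principle decide whether there is a real zero.
We show that the critical parameter can be recognized at the first zero alone.
The same principle identifies the Dagum functions that are completely monotonic.

\subsection{Notation and setting}

We write $\CM$ for the class of smooth functions $\varphi$ on $(0,\infty)$ with $(-1)^j\varphi^{(j)}\ge0$ for every $j\ge0$, and $\Lap$ for the Laplace transform.
For $a,b,\gamma>0$, put
\[
E^\gamma_{a,b}(z)=\sum_{n=0}^\infty\frac{(\gamma)_n\,z^n}{n!\,\Gamma(an+b)},
\qquad E_{a,b}=E^1_{a,b}.
\]
Real zeros of these functions are negative, so we work with
\begin{equation}\label{eq:notation}
F(x)=E^\gamma_{a,b}(-x),\qquad
u(t)=u_{a,b,\gamma}(t)=t^{b-1}F(t^a),\qquad c=b-a\gamma.
\end{equation}
The function $F$ is analytic in $(a,b,\gamma,x)$, and subscripts on $F$ denote partial derivatives in these variables.
Its \emph{first zero} is its smallest positive zero, if there is one.
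Termwise integration gives, for $s>1$,
\begin{equation}\label{eq:L}
\Lap u(s)=L(s):=s^{-b}(1+s^{-a})^{-\gamma}=s^{-c}(1+s^a)^{-\gamma}.
\end{equation}
For $1\le a\le2$, define
\begin{gather*}
c_*(a,\gamma)=\inf\{c\ge0:s^{-c}(1+s^a)^{-\gamma}\in\CM\},\\
f(a)=a+c_*(a,1),\qquad
l(a)=-a\inf_{t>0}E_{a,1}(-t^a).
\end{gather*}
By Bernstein's theorem, $f(a)$ is the threshold in $b$ for nonnegativity of $E_{a,b}$ on the real line; see Lemma~\ref{lem:threshold}.

The Dagum family is
\[
\rho_{a,\nu}(s)=1-\left(\frac{s^a}{1+s^a}\right)^{\nu},\qquad a,\nu>0.
\]
By Schoenberg's theorem, $\rho_{a,\nu}\in\CM$ exactly when $\rho_{a,\nu}(|\xi|^2)$ is a correlation function on $\mathbb R^d$ for every $d$.

\subsection{Open questions and prior results}

Pskhu \cite{Pskhu} proved that $E_{a,b}$ is nonnegative on the real line when $1<a\le2$ and $b\ge3a/2$.
Popov and Sedletskii \cite[Chapter~6]{PS} studied the threshold $f$ in detail.
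It increases from $f(1)=1$ to $f(2)=3$, and their Theorem~6.1.3, in the form quoted by Wang \cite{Wang}, gives
\begin{equation}\label{eq:PS}
\begin{aligned}
a+e^{\pi\cot(\pi/a)}&<f(a)<4a/3, &&1<a<3/2,\\
3(a-1)+0.7(2-a)^2&<f(a)<2a-1, &&3/2\le a<2.
\end{aligned}
\end{equation}
Hanneken, Achar and Vaught \cite{HAV} tabulated the boundary numerically.
Diethelm and Usman \cite{DU} recently examined the single level $b=2$ in high precision.
These works leave the following question open.

\begin{problem}\label{prob:ML}
Determine $f(a)$ for $1<a<2$.
\end{problem}

For three parameters, Wang \cite{Wang} proved
\begin{equation}\label{eq:Wang}
c_*(a,\gamma)\le\frac a2\,\kappa_\gamma\quad(1<a\le2),
\qquad
\kappa_\gamma=\max\left\{\gamma,\frac{\sqrt{1+8\gamma}-1}2\right\}.
\end{equation}
At $a=2$, results of Fields and Ismail \cite{FI} and Moak \cite{Moak}, collected in \cite[Remark~4]{BMP}, give
\begin{equation}\label{eq:FI}
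c_*(2,\gamma)=\gamma,\qquad\gamma\ge1.
\end{equation}

Berg, Mateu and Porcu \cite{BMP} arrived at $c_*(a,1)$ through the Dagum family.
They identified $l$ as the corresponding threshold for logarithmic complete monotonicity, and showed that it increases continuously from $l(1)=0$ to $l(2)=2$ \cite[Theorem~8]{BMP}.
Let $a_*\approx1.74$ be the solution of $l(a_*)=1$.
The next two statements are proposed in their Remark~3 and after their Definition~3.

\begin{conjecture}\label{conj:cont}
The function $c_*(\cdot,1)$ is continuous on $[1,2]$.
\end{conjecture}

\begin{conjecture}\label{conj:strict}
The inequality $c_*(a,1)<l(a)$, known for $a_*\le a\le2$, also holds for $1<a<a_*$.
\end{conjecture}

Their main result \cite[Theorem~9]{BMP} states that $\rho_{a,\nu}\in\CM$ requires $a\le2$ and $a\nu\le1$, and that $a\nu\le1$ suffices when $a\le1$.
For $a>1$ it gives the sufficient condition
\begin{equation}\label{eq:BMP}
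a<a_*,\qquad \nu\le\frac{1-l(a)}{a+l(a)}.
\end{equation}
They left undecided whether this is the whole range.
The classification is still recorded as open in \cite{FPKM}.

\begin{problem}\label{prob:Dagum}
Find all $(a,\nu)$ for which $\rho_{a,\nu}\in\CM$.
\end{problem}

\subsection{Main results and resolution of the questions}

Both answers involve the same differential system.
Given a function $G(a,y;x)$, consider
\begin{equation}\label{eq:system}
\frac{dy}{da}=-\frac{G_a}{G_y},\qquad
\frac{dx}{da}=\frac{G_{xy}G_a-G_{xa}G_y}{G_yG_{xx}},\qquad
x(2)=4\pi^2.
\end{equation}

\begin{theorem}\label{thm:ML}
Let $1<a<2$.
Then $f(a)$ is the unique $b>0$ for which $E_{a,b}(-x)$ has a multiple first zero.
This zero $X(a)$ is exactly double and is the only real zero.
For $b>f(a)$ there are no real zeros, and for $0<b<f(a)$ the first zero is simple and smaller than $X(a)$.

With $X(2)=4\pi^2$, the pair $(f,X)$ is real analytic on $(1,2]$.
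It is the unique solution of \eqref{eq:system} with
\[
G(a,y;x)=E_{a,y}(-x),\qquad y(2)=3.
\]
Moreover,
\begin{equation}\label{eq:MLbounds}
f(a)<2a-1,\qquad
X(a)\le\left(\frac{2\pi}{\sin(\pi/a)}\right)^a,\qquad 1<a<2.
\end{equation}
\end{theorem}

In particular, for every $b>0$ the existence of a real zero is decided on the explicit interval given by \eqref{eq:MLbounds}.

\begin{theorem}\label{thm:Dagum}
For $1<a<2$, there is a unique $\nu=g(a)>0$ for which $E^{1+\nu}_{a,a+1}(-x)$ has a multiple first zero.
One has $\rho_{a,\nu}\in\CM$ if and only if
\[
a\le1\ \hbox{ and }\ \nu\le1/a,
\qquad\hbox{or}\qquad
1<a<2\ \hbox{ and }\ \nu\le g(a).
\]
With $g(2)=0$, the function $g$ is real analytic on $(1,2]$ and satisfies $g'<0$.
It is the component $y$ of the unique solution of \eqref{eq:system} with
\[
G(a,y;x)=E^{1+y}_{a,a+1}(-x),\qquad y(2)=0.
\]
Moreover,
\begin{equation}\label{eq:gbounds}
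\max\left\{\frac{2-a}{2a-1},\frac{1-l(a)}{a+l(a)}\right\}<g(a)<\frac1a,
\qquad1<a<2.
\end{equation}
\end{theorem}

The upper bound for $f$ and the bounds for $g$ come from a result valid for every $\gamma$.

\begin{theorem}\label{thm:general}
For every $\gamma>0$, the function $c_*(\cdot,\gamma)$ is continuous on $[1,2]$, and $c_*(a,\gamma)/(a-1)$ is strictly increasing on $(1,2]$.
For $1<a<2$,
\begin{equation}\label{eq:generalbounds}
c_*(a,\gamma)<\gamma\,l(a),\qquad
c_*(a,\gamma)<(a-1)\,c_*(2,\gamma)\le(a-1)\kappa_\gamma.
\end{equation}
\end{theorem}

\noindent\textbf{Status of the questions.}
Theorems~\ref{thm:ML} and~\ref{thm:Dagum} answer Problems~\ref{prob:ML} and~\ref{prob:Dagum}, and Theorem~\ref{thm:general} proves Conjectures~\ref{conj:cont} and~\ref{conj:strict}.
Condition \eqref{eq:BMP} is never sharp, and completely monotonic Dagum functions exist for every $a<2$.
The factor $a/2$ in \eqref{eq:Wang} is replaced by the smaller factor $a-1$.
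For $\gamma=1$, this also improves the upper bound $4a/3$ in \eqref{eq:PS}.

To describe the ends of the two curves, put
\[
S=\int_0^{2\pi}\frac{\sin t}t\,dt,\qquad
J_k=\int_0^{2k\pi}\frac{1-\cos t}t\,dt.
\]

\begin{theorem}\label{thm:ends}
As $h\downarrow0$, uniformly for $\gamma$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:atone}
c_*(1+h,\gamma)\sim\frac{\gamma h}{\log(1/h)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:fgone}
f(1+h)=1+h+\frac{(1+o(1))h}{\log(1/h)},\qquad
g(1+h)=1-h-\frac{(2+o(1))h}{\log(1/h)}.
\end{equation}
At the other endpoint,
\begin{equation}\label{eq:attwo}
f'(2)=1+\frac{\pi S}{J_1},\qquad
g'(2)=-\frac{\pi S}{4J_1-J_2}.
\end{equation}
\end{theorem}

The two slopes are approximately $2.828$ and $-0.671$.

\subsection{Contribution and proof strategy}

Marchaud's formula \cite[Section~13]{SKM} and the renewal measure of a Bernstein function \cite[Chapter~5]{SSV} are classical.
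Krasniqi \cite[Lemma~2.2 and Section~5]{Kr} used Marchaud's formula to follow the sign of a Laplace density under a small change of a power weight.
That technique gives the first identity in \eqref{eq:variations}, and the constant $J_1$ arises in that paper from the same zero of $1-\cos t$.
The closure and composition arguments in Lemma~\ref{lem:threshold} follow \cite{BMP}.
Compactness is enough to produce some multiple zero at the threshold, and it also yields the two conjectures.

The main new step is the converse, Proposition~\ref{prop:contact}.
If the density is cut at a multiple first zero, its past acts on its future as a positive source.
The future is then a convolution of this source with a renewal measure and with the density itself, and positivity propagates to the whole half-line.
This is not a general feature of the three-parameter family, as Section~6 shows.
The second ingredient is an exact relation between two fractional moments at a multiple zero, which gives the monotonicity in Theorem~\ref{thm:general}.

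Section~2 proves Theorem~\ref{thm:general}, and Section~3 proves the propagation of positivity.
The two boundaries are constructed in Section~4, and their endpoints are treated in Section~5.
Section~6 discusses the limits of the method.

\section{Admissible exponents and multiple zeros}

\subsection{Elementary representations}

Let $\Phi_\lambda$ be the distribution on $[0,\infty)$ with Laplace transform $s^{-\lambda}$.
Thus $\Phi_0=\delta_0$, and $\Phi_\lambda(t)=t^{\lambda-1}/\Gamma(\lambda)$ for $t>0$.
For $\varepsilon>0$ and $0<\gamma'<\gamma$, termwise integration gives
\begin{align}
u_{a,b+\varepsilon,\gamma}&=\Phi_\varepsilon*u_{a,b,\gamma},\label{eq:raise}\\
E^{\gamma'}_{a,b}(-x)&=\frac{\Gamma(\gamma)}{\Gamma(\gamma')\Gamma(\gamma-\gamma')}
\int_0^1E^\gamma_{a,b}(-xy)\,y^{\gamma'-1}(1-y)^{\gamma-\gamma'-1}\,dy.\label{eq:lower}
\end{align}
Since $F(0)>0$, nonnegativity of $F$ on an interval $[0,x_0]$ becomes strict positivity there when $b$ is increased or $\gamma$ is decreased.

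Suppose that $1\le a\le a_1<2$, and fix $\pi/2<\vartheta<\pi/a_1$.
Let $H$ be the upward oriented contour formed by the rays $\arg z=\pm\vartheta$, $|z|\ge1$, and the arc $|z|=1$, $|\arg z|\le\vartheta$.
In the sector $|\arg s|\le\vartheta$, the quantity $1+s^a$ avoids the negative axis and is comparable in modulus to $1+|s|^a$.
Hankel's formula
\begin{equation}\label{eq:Hankel}
\frac1{2\pi i}\int_He^zz^\sigma\,dz=\frac1{\Gamma(-\sigma)}
\end{equation}
gives, termwise for $t<1$ and then for all $t>0$ by analyticity,
\begin{equation}\label{eq:contour}
tu(t)=\frac1{2\pi i}\int_He^zL(z/t)\,dz.
\end{equation}
By dominated convergence,
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^{1-c}u(t)=\frac1{\Gamma(c)},
\end{equation}
uniformly for $(a,b,\gamma)$ in compact subsets of $[1,2)\times(0,\infty)^2$.

\subsection{The threshold}

\begin{lemma}\label{lem:threshold}
Let $1\le a\le2$ and $b,\gamma>0$.
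\begin{enumerate}
\item[(i)] The conditions $F\ge0$ on $[0,\infty)$, $L\in\CM$, and $c\ge c_*(a,\gamma)$ are equivalent.
If $c>c_*(a,\gamma)$, then $F>0$ on $[0,\infty)$.
\item[(ii)] If $1<a<2$, then $0<c_*(a,\gamma)<\gamma l(a)$, and $F$ has a multiple first zero when $c=c_*(a,\gamma)$.
\item[(iii)] The function $c_*$ is continuous on $(1,2)\times(0,\infty)$, and $c_*(\cdot,\gamma)$ is continuous on $[1,2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L\in\CM$, then $u\ge0$ by Bernstein's theorem and uniqueness of Laplace transforms.
If $u\ge0$, Landau's theorem extends \eqref{eq:L} to all $s>0$, because $L$ is analytic there; hence $L\in\CM$.
A negative $c$ is inadmissible, since then $L(0+)=0$.
The class $\CM$ is closed under pointwise limits, so the set of admissible $(a,c,\gamma)$ is closed.
Together with \eqref{eq:raise}, this proves (i) and the lower semicontinuity of $c_*$.

Next,
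\[
-\frac{L'}L=\Lap k,\qquad k(t)=c+a\gamma E_{a,1}(-t^a).
\]
For $c=\gamma l(a)$ we have $k\ge0$, so $-(\log L)'\in\CM$ and therefore $L\in\CM$.
Both $k$ and $u$ are then nonnegative, analytic on $(0,\infty)$, and positive near zero.
The identity $tu=k*u$ shows that $u>0$ everywhere.
In particular, $c_*\le\gamma l$.

Let $1<a<2$.
The value $c=0$ is inadmissible, because then $L'(0+)=0$ although $L$ is not constant.
Thus $c_*>0$.
If $c>0$ and $F>0$ on $[0,\infty)$, the same holds for all nearby parameters: use \eqref{eq:tail} for large $x$ and continuity on the remaining compact interval.
It follows that $F$ must vanish somewhere when $c=c_*$, and its zeros are multiple because $F\ge0$.
As there is no zero for $c=\gamma l(a)$, this proves (ii).

The same openness gives upper semicontinuity of $c_*$ for $1<a<2$.
Composition with the Bernstein function $s^{a/2}$ gives $c_*(a,\gamma)\le\frac a2c_*(2,\gamma)$, which settles the endpoint $a=2$.
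At $a=1$, use $0\le c_*\le\gamma l$ and $l(1+)=0$.
\end{proof}

\subsection{Fractional moments at a multiple zero}

\begin{lemma}\label{lem:moments}
Let $1<a\le2$ and $b,\gamma>0$, and suppose that $F$ has a multiple first zero $X=T^a$.
Put
\[
\mu(\sigma)=\int_0^1\frac{u(Tv)}{(1-v)^{1+\sigma}}\,dv>0,\qquad\sigma<2.
\]
Then, at $x=X$,
\begin{equation}\label{eq:variations}
\begin{gathered}
T^{b-1}F_b=\mu(0),\qquad
aT^{b-1}F_a=-\mu(1)-(b-1)\mu(0),\\
T^{b-1}F_\gamma=-a\int_0^1\frac{u(Tv)\,v^{-c}}{1-v^a}\,dv.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:ratio}
\frac{\mu(1)}{\mu(0)}>\frac{\mu(1-a)}{\mu(-a)}=1+\frac c{a-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma<0$, equation \eqref{eq:raise} reads
\begin{equation}\label{eq:Marchaud}
\phi(\sigma):=T^{b-1}E^\gamma_{a,b-\sigma}(-X)=\frac{\mu(\sigma)}{\Gamma(-\sigma)}.
\end{equation}
The series defining $\phi$ is entire in $\sigma$.
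Since $u(Tv)=O((1-v)^2)$ at $v=1$, the right side is holomorphic for $\operatorname{Re}\sigma<2$.
Hence \eqref{eq:Marchaud} holds for all $\sigma<2$; this is Marchaud's formula at a double zero.
In particular, $\phi'(0)=-\mu(0)$ and $\phi'(1)=\mu(1)$.
The first identity in \eqref{eq:variations} follows.

For $R=1/\Gamma$, differentiation of $R(z-1)=(z-1)R(z)$ gives
\[
anR'(an+b)=R'(an+b-1)-R(an+b)-(b-1)R'(an+b).
\]
Summing against $(\gamma)_n(-X)^n/n!$ yields $aT^{b-1}F_a=-\phi'(1)+(b-1)\phi'(0)$, which is the second identity.
For the third, take $\gamma'=\gamma-\varepsilon$ and $x=X$ in \eqref{eq:lower}, divide by $\varepsilon$, and let $\varepsilon\downarrow0$.
This gives
\[
F_\gamma(X)=-\int_0^1F(Xy)\frac{y^{\gamma-1}}{1-y}\,dy,
\]
and we substitute $y=v^a$.

Comparison of coefficients shows that
\[
E^\gamma_{a,b+a-1}(-x)-(a+c-1)E^\gamma_{a,b+a}(-x)
=a\sum_{n=0}^\infty\frac{(\gamma)_{n+1}(-x)^n}{n!\,\Gamma(an+a+b)}=-aF_x(x).
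\]
Thus $\phi(1-a)=(a+c-1)\phi(-a)$, and \eqref{eq:Marchaud} gives the equality in \eqref{eq:ratio}.
By H\"older's inequality, $\mu$ is strictly log-convex.
Hence $\mu(\sigma+1)/\mu(\sigma)$ is strictly increasing for $\sigma<1$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Continuity and the first bound in \eqref{eq:generalbounds} are contained in Lemma~\ref{lem:threshold}.
Write $q(a)=c_*(a,\gamma)/(a-1)$, and fix $a_0\in(1,2)$.
Move the parameters along the line $b=a\gamma+q(a_0)(a-1)$.
At $a=a_0$ there is a multiple first zero $X=T^a$, and Lemma~\ref{lem:moments} gives
\[
aT^{b-1}\bigl(F_a+(\gamma+q(a_0))F_b\bigr)=-\mu(1)+(1+q(a_0))\mu(0)<0.
\]
So $F(X)<0$ on this line for $a$ slightly larger than $a_0$, which means $q(a)>q(a_0)$.
The maximum of the continuous function $q$ on any $[a_1,a_2]\subset(1,2]$ can therefore be attained only at $a_2$.
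This proves strict monotonicity.
The remaining bounds follow from $q(a)<q(2)$ and \eqref{eq:Wang} at $a=2$.
\end{proof}

\section{Positivity beyond a multiple first zero}

Throughout this section,
\begin{equation}\label{eq:range}
1<a<2,\qquad\gamma\ge1,\qquad0<b\le a+1.
\end{equation}
Put $p=a+1-b\ge0$ and $\nu=\gamma-1\ge0$.
Laplace transforms are taken for sufficiently large $s$.
They exist because, by its series, $u$ and its derivatives grow at most exponentially.

\subsection{A renewal measure}

\begin{lemma}\label{lem:renewal}
There is a locally finite signed measure $m$ on $[0,\infty)$ with
\[
\Lap m(s)=M(s):=\frac1{s(1+s^a)L(s)}.
\]
If $u\ge0$ on $(0,\tau]$, then $m\ge\Phi_p$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $r(t)=a\nu\,t^{-1}u_{a,a+1,\gamma}(t)$.
By \eqref{eq:L},
\[
\Lap r(s)=a\nu\int_s^\infty y^{-a-1}(1+y^{-a})^{-\nu-1}\,dy=1-(1+s^{-a})^{-\nu}.
\]
Hence $M(s)=s^{-p}(1+s^{-a})^\nu=s^{-p}/(1-\Lap r(s))$.
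We may take
\[
m=\Phi_p*(\delta_0+r+r*r+\cdots),
\]
since $\Lap|r|(s)<1$ for large $s$.
If $u\ge0$ on $(0,\tau]$, then $u_{a,a+1,\gamma}=\Phi_p*u$ is nonnegative there, and so is $r$.
The restriction of a convolution to $[0,\tau]$ depends only on the restrictions of its factors.
Every term of $m$ is therefore nonnegative on $[0,\tau]$, and the first term is $\Phi_p$.
\end{proof}

\subsection{Propagation of positivity}

\begin{proposition}\label{prop:contact}
Assume \eqref{eq:range}, and suppose that $F$ has a multiple first zero $X$.
Then $F_{xx}(X)>0$, and $F(x)>0$ for every $x>X$.
\end{proposition}

\begin{proof}
Put $T=X^{1/a}$, so that $u>0$ on $(0,T)$ and $u(T)=u'(T)=0$.
For distributions $w$ supported in $[0,\infty)$, write $D^\lambda w=\Phi_{-\lambda}*w$ and
\[
\A w=(D^{a+1}+D)(tw)-bD^aw-cw.
\]
Since $L'/L=-(c+bs^a)/(s(1+s^a))$, the transform $W=\Lap w$ satisfies
\begin{equation}\label{eq:factor}
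\Lap(\A w)=-s(1+s^a)W'-(c+bs^a)W=-\frac1M\left(\frac WL\right)'.
\end{equation}
In particular, $\A u=0$.

Let $v=u\mathbf 1_{(T,\infty)}$ and $\eta=\A v$.
Then $v\in C^1(\mathbb R)$, and $v''$ is locally bounded.
The distribution $(tv)'''$ is the sum of $Tu''(T)\delta_T$ and a locally bounded function.
Therefore
\begin{equation}\label{eq:future}
\eta=\Phi_{2-a}*\bigl((tv)'''-bv''\bigr)+(tv)'-cv
\end{equation}
is a locally integrable function that vanishes for $t<T$.
On the other hand, $\eta=-\A(u\mathbf 1_{(0,T)})$.
For $t>T$ only the nonlocal terms contribute, and $\Gamma(-a)=-(a+1)\Gamma(-a-1)$ gives
\begin{equation}\label{eq:past}
\eta(t)=\frac1{\Gamma(-a)}\int_0^Tu(y)\,\frac{(a+1)y+b(t-y)}{(t-y)^{a+2}}\,dy>0.
\end{equation}
Here we used $\Gamma(-a)>0$ for $1<a<2$.

If $u''(T)=0$, then \eqref{eq:future} gives $\eta(t)\to0$ as $t\downarrow T$.
Fatou's lemma in \eqref{eq:past} excludes this.
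Since $u>0$ to the left of $T$, we obtain $u''(T)>0$, and hence $F_{xx}(X)>0$.

Let $V=\Lap v$.
By \eqref{eq:factor}, $(V/L)'=-\Lap(m*\eta)$.
Also $V/L\to0$ as $s\to\infty$, because $V=O(e^{-Ts})$ and $L\sim s^{-b}$.
Integration from $s$ to infinity and uniqueness of Laplace transforms give
\begin{equation}\label{eq:restart}
v=u*\zeta\quad\hbox{almost everywhere},\qquad
\zeta(t)=\frac{(m*\eta)(t)}t.
\end{equation}
The function $\zeta$ is locally integrable and vanishes for $t<T$.

Suppose that $u\ge0$ on $(0,\tau]$ for some $\tau\ge T$.
Lemma~\ref{lem:renewal} and \eqref{eq:past} show that $m*\eta\ge\Phi_p*\eta>0$ almost everywhere on $(T,T+\tau)$.
For $t\le T+\tau$, the convolution in \eqref{eq:restart} involves $u$ only on $(0,\tau]$.
It is thus bounded below by $\min\{u,1\}*\min\{\zeta,1\}$, which is continuous and positive on $(T,T+\tau]$.
Since $v$ is continuous, $u>0$ on $(T,T+\tau]$.
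Starting with $\tau=T$, induction gives $u>0$ on $(T,nT]$ for every $n\ge2$.
\end{proof}

\section{The two boundary curves}

\subsection{Continuation of a double first zero}

\begin{lemma}\label{lem:continuation}
Let $G(a,y;x)$ be real analytic near $\{(a_0,y_0)\}\times[0,x_0]$.
Suppose that $G(a_0,y_0;\cdot)>0$ on $[0,x_0)$, and that
\[
G=G_x=0,\qquad G_{xx}>0,\qquad G_y\ne0
\]
at $(a_0,y_0;x_0)$.
Then there are analytic functions $y(a),x(a)$ near $a_0$, with values $y_0,x_0$ at $a_0$, such that $x(a)$ is a multiple first zero of $G(a,y(a);\cdot)$.
They satisfy the two differential equations in \eqref{eq:system}.
\end{lemma}

\begin{proof}
The Jacobian determinant of $(G,G_x)$ with respect to $(y,x)$ is $G_yG_{xx}\ne0$.
The implicit function theorem gives analytic solutions of $G=G_x=0$, and differentiation gives the two equations.
Choose $\delta>0$ so that $G_{xx}(a_0,y_0;\cdot)>0$ on $[x_0-\delta,x_0+\delta]$.
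For nearby parameters this inequality persists, as does $G>0$ on $[0,x_0-\delta]$.
By strict convexity, $x(a)$ is the only zero in $[0,x_0+\delta]$.
\end{proof}

Both curves will start from the case $(a,b,\gamma)=(2,3,1)$, where
\begin{equation}\label{eq:start}
u(t)=1-\cos t,\qquad F(x)=\frac{1-\cos\sqrt x}x.
\end{equation}
Here the first zero is $4\pi^2$, and it is exactly double.

\subsection{Location of the critical zero}

\begin{lemma}\label{lem:period}
Let $1<a<2$, $\gamma=1$, and $b=f(a)$.
Then $u(t)>0$ for $t>P:=2\pi/\sin(\pi/a)$.
\end{lemma}

\begin{proof}
Put $h=a-1$, $\omega=\pi h/a$, $\lambda=\cos\omega$, and $\varphi=\pi(b-1)/a$.
Theorem~\ref{thm:general} gives $0<c<h$, so $1<b<3$ and $h<\omega<\varphi<\pi$.
We use the standard decomposition obtained by collapsing the contour in \eqref{eq:contour} onto the negative axis; compare \cite[Theorem~4]{BMP}.
Including the residues of $L$ at $e^{\pm i\pi/a}$, it reads
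\begin{equation}\label{eq:decomposition}
U(t):=e^{\lambda t}u(t)=\frac2a\cos(t\sin\omega-\varphi)+B(t),\qquad
B(t)=\int_0^\infty e^{(\lambda-s)t}w(s)\,ds,
\end{equation}
where
\[
w(s)=\frac{s^{-c}(\sin\pi c+s^a\sin\pi b)}{\pi Q(s)},\qquad
Q(s)=(s^a-\cos\pi h)^2+\sin^2\pi h.
\]
The cosine has period $P$, and $U\ge0$ with $U(0+)=0$.

If $b\ge2$, then $w>0$ and $B$ is strictly convex.
Hence $U(t+P)-U(t)=B(t+P)-B(t)$ increases strictly from the limit $U(P)\ge0$ at $t=0$.
Thus $U(t+P)>0$ for $t>0$.

Let $b<2$.
Then $a<5/3$ by \eqref{eq:PS}, and $w$ changes sign once, from positive to negative, at a point $s_0$.
Put $t_0=(\pi+\varphi)/\sin\omega<P$.
We first choose $K\ge0$ with
\begin{equation}\label{eq:K}
-Q'/Q\le K\ \hbox{ on }(0,\infty),\qquad\lambda(t_0-K)>1.
\end{equation}
If $h\ge1/2$, then $Q$ increases and we take $K=0$.
Here $\pi/3\le\omega<2\pi/5$, so $\lambda t_0>(4\pi/3)\tan(\pi/10)>1$.
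If $h<1/2$, put $y=\cos\pi h-s^a$ and note that $y>0$ implies $s<1$.
Thus
\[
-\frac{Q'}Q=\frac{2as^hy}{y^2+\sin^2\pi h}\le\frac a{\sin\pi h}\le\frac a{\sin\omega}=:K,
\]
and $\lambda(t_0-K)=(\pi+\varphi-a)\cot\omega>(\pi-1)/\sqrt3>1$.

We claim that $B'(t)>0$ whenever $t\ge t_0$ and $B(t)\ge0$.
If $s_0\le\lambda$, the inequality $(s_0-s)w(s)>0$ for $s\ne s_0$ gives $B'(t)>(\lambda-s_0)B(t)\ge0$.
If $s_0>\lambda$, put $\chi(s)=s^ce^{-Ks}w(s)$ and $\tau=t-K$.
By \eqref{eq:K}, $\chi$ is positive and decreasing on $(0,s_0)$, and it is negative afterwards.
Hence $(\lambda-s)(\chi(s)-\chi(\lambda))\ge0$, and
\[
e^{-\lambda t}B'(t)\ge\chi(\lambda)\int_0^\infty(\lambda-s)s^{-c}e^{-\tau s}\,ds
=\chi(\lambda)\Gamma(1-c)\tau^{c-2}(\lambda\tau-1+c)>0.
\]
This proves the claim.
Since $U(t_0)\ge0$, we have $B(t_0)\ge2/a$.
The claim gives $B(t)>2/a$, and hence $U(t)>0$, for all $t>t_0$.
\end{proof}

\subsection{Proofs of the two classifications}

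\begin{proof}[Proof of Theorem~\ref{thm:ML}]
Theorem~\ref{thm:general} and \eqref{eq:FI} give $f(a)<2a-1<a+1$.
Thus Proposition~\ref{prop:contact} applies with $\gamma=1$ to every $b\in(0,f(a)]$.
For $b=f(a)$, Lemma~\ref{lem:threshold} supplies a multiple first zero $X(a)$, and the proposition shows that it is double and unique.
For $b>f(a)$ there is no zero, by Lemma~\ref{lem:threshold}.
For $b<f(a)$, the function $F$ takes a negative value in $(0,X(a))$, since otherwise \eqref{eq:raise} would give $E_{a,f(a)}(-X(a))>0$.
Its first zero is therefore smaller than $X(a)$, and it is simple by Proposition~\ref{prop:contact}.
This proves the characterization of $f(a)$.

Let $a_0\in(1,2]$.
By \eqref{eq:variations}, $F_b>0$ at $(a_0,f(a_0);X(a_0))$; for $a_0=2$ this point is given by \eqref{eq:start}.
Lemma~\ref{lem:continuation} provides an analytic curve of multiple first zeros through it.
By the characterization just proved, this curve agrees with $(f,X)$ for $a<2$.
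Hence $(f,X)$ is analytic on $(1,2]$ and solves \eqref{eq:system}.
The right sides of \eqref{eq:system} are analytic near the curve, so the solution is unique.
The bound on $X(a)$ is Lemma~\ref{lem:period}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dagum}]
The cases $a\le1$ and $a>2$ are covered by \cite[Theorem~9]{BMP}.
Let $1<a<2$.
The function $\rho_{a,\nu}$ is positive, and
\[
-\rho_{a,\nu}'(s)=a\nu\,s^{-a-1}(1+s^{-a})^{-\nu-1}.
\]
This is a multiple of \eqref{eq:L} with $b=a+1$, $\gamma=1+\nu$, and $c=1-a\nu$.
By Lemma~\ref{lem:threshold},
\begin{equation}\label{eq:Dagumtest}
\rho_{a,\nu}\in\CM
\iff G(a,\nu;\cdot)\ge0
\iff1-a\nu\ge c_*(a,1+\nu).
\end{equation}
For $\nu_0=(2-a)/(2a-1)$, Theorem~\ref{thm:general} and \eqref{eq:FI} give
\[
1-a\nu_0=(a-1)(1+\nu_0)>c_*(a,1+\nu_0).
\]
For $\nu\ge1/a$, the last condition in \eqref{eq:Dagumtest} fails.
By \eqref{eq:lower} and continuity of $c_*$, the admissible values of $\nu$ form an interval $(0,g(a)]$, where $\nu_0<g(a)<1/a$ and
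\begin{equation}\label{eq:gequation}
1-ag(a)=c_*(a,1+g(a)).
\end{equation}
The right side is smaller than $(1+g(a))l(a)$, which completes \eqref{eq:gbounds}.

For $\nu<g(a)$, the function $G$ has no zero, by \eqref{eq:lower}.
For $\nu=g(a)$, it has a multiple first zero, by \eqref{eq:gequation} and Lemma~\ref{lem:threshold}.
For $\nu>g(a)$, it takes negative values, so its first zero is simple by Proposition~\ref{prop:contact}.
This is the asserted characterization of $g(a)$.

At a multiple first zero $T^a$, equation \eqref{eq:variations} with $b=a+1$ gives
\begin{equation}\label{eq:Gvariations}
T^aG_a=T^a(F_a+F_b)=-\frac{\mu(1)}a<0,\qquad G_y=F_\gamma<0.
\end{equation}
Also $G_{xx}>0$ by Proposition~\ref{prop:contact}.
Lemma~\ref{lem:continuation} now shows that $g$ is analytic on $(1,2)$, with $g'=-G_a/G_y<0$.
By \eqref{eq:start} and \eqref{eq:Gvariations}, that lemma also applies at $(2,0;4\pi^2)$ and gives a curve with $y(2)=0$ and $y'(2)<0$.
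For $a$ slightly less than $2$ we have $y(a)>0$, and hence $y(a)=g(a)$.
This proves analyticity at $2$ and the statement about \eqref{eq:system}.

Finally, suppose that $\rho_{2,\nu}\in\CM$ for some $\nu>0$.
Then $\rho_{a,\nu}(s)=\rho_{2,\nu}(s^{a/2})$ belongs to $\CM$ for every $a<2$, contrary to $g(2-)=0$.
\end{proof}

\section{The behavior at the endpoints}

At $a=2$, the moments in Lemma~\ref{lem:moments} are explicit.
Near $a=1$, the sign of $u$ is governed by two algebraic terms once its exponential part has died out, which happens at times close to $\log(1/(a-1))$.

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
In the case \eqref{eq:start}, we have $T=2\pi$ and $\mu(0)=J_1$, and integration by parts gives $\mu(1)=2\pi S$.
Partial fractions give
\begin{equation}\label{eq:gammaattwo}
T^2F_\gamma=-\int_0^1(1-\cos2\pi v)\left(\frac2v+\frac1{1-v}-\frac1{1+v}\right)dv=-(4J_1-J_2).
\end{equation}
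Now \eqref{eq:attwo} follows from \eqref{eq:system}, \eqref{eq:variations}, and \eqref{eq:Gvariations}.

Let $a=1+h$ with $0<h\le1/4$, and put $\Lambda=\log(1/h)$.
We use \eqref{eq:contour} with $\vartheta=3\pi/4$.
For $z\in H$ and $t\ge2$, the point $s=z/t$ satisfies
\begin{equation}\label{eq:slog}
|s|\ge1/t,\qquad|\log s|=O\bigl((1+\log|z|)\log t\bigr).
\end{equation}

We begin with the upper bound in \eqref{eq:atone}.
The transform of $E_{a,1}(-t^a)$ is
\[
\frac{s^h}{1+s^a}=\frac1{1+s}+\frac{s^h-1}{(1+s)(1+s^a)}
=\frac1{1+s}+(s^h-1)\bigl(1+O(|s|)\bigr)
\]
in the sector $|\arg s|\le3\pi/4$, where $|s^h-1|\le h|\log s|\max\{1,|s|^{1/4}\}$.
Equations \eqref{eq:Hankel}, \eqref{eq:contour}, and \eqref{eq:slog} give
\[
E_{a,1}(-t^a)=e^{-t}-\frac{h\,t^{-1-h}}{\Gamma(1-h)}+O\left(\frac{h\log t}{t^2}\right),\qquad t\ge2,
\]
with an absolute implied constant.
The right side is at least $e^{-t}-Ch$ for an absolute $C$, so it is nonnegative for $2\le t\le\Lambda-\log C$.
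For larger $t$, it is at least $-(1+o(1))h/\Lambda$.
On $[0,2]$, the function $E_{a,1}(-t^a)$ is positive for small $h$, by uniform convergence to $e^{-t}$.
Consequently,
\begin{equation}\label{eq:upper}
c_*(a,\gamma)\le\gamma l(a)\le(1+o(1))\frac{\gamma h}\Lambda.
\end{equation}

For the lower bound, let $\gamma$ range over a compact set and take $c=c_*(a,\gamma)$.
Then $c\le h$ for small $h$.
Along the segment from $(0,0)$ to $(h,c)$, the second derivatives of $s^{-c}(1+s^{1+h})^{-\gamma}$ in these two parameters are $O(|\log s|^2\max\{1,|s|^{-c}\})$.
Taylor's formula therefore gives
\[
L(s)=(1+s)^{-\gamma}\left(1-c\log s-\gamma h\,\frac{s\log s}{1+s}\right)
+O\bigl(h^2|\log s|^2\max\{1,|s|^{-c}\}\bigr).
\]
In the two logarithmic terms, replace the powers of $1+s$ by $1+O(|s|)$.
The right side of \eqref{eq:Hankel} vanishes at $\sigma=0$ and $\sigma=1$, with derivatives $-1$ and $1$.
Hence \eqref{eq:contour} and \eqref{eq:slog} yield, for $t\ge2$,
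\[
tu(t)=\frac{t^\gamma e^{-t}}{\Gamma(\gamma)}+c-\frac{\gamma h}t
+O\left(\frac{c\log t}t+\frac{h\log t}{t^2}+h^2t^c\log^2t\right).
\]
Choose $t=\Lambda+\sqrt\Lambda$.
The first term is $O(h\Lambda^\gamma e^{-\sqrt\Lambda})=o(h/\Lambda)$, and the error is $o(h/\Lambda)$ by \eqref{eq:upper}.
Since $u(t)\ge0$, we obtain $c\ge(1+o(1))\gamma h/\Lambda$.
This proves \eqref{eq:atone}.

The expansion of $f$ is the case $\gamma=1$.
By \eqref{eq:gbounds}, $g(1+h)\to1$.
Thus \eqref{eq:gequation} and \eqref{eq:atone} give $1-(1+h)g(1+h)\sim2h/\Lambda$, which proves the second part of \eqref{eq:fgone}.
\end{proof}

\section{Scope of the results and open questions}

The boundaries $f$ and $g$ are determined by a unique-zero condition and by \eqref{eq:system}; we do not claim elementary closed forms for them.
For general $\gamma$, Theorems~\ref{thm:general} and~\ref{thm:ends} give monotonicity, bounds and asymptotics, but not a comparable description of $c_*(a,\gamma)$.

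There is a real obstruction to such a description: for no $\varepsilon>0$ can the condition $b\le a+1$ in Proposition~\ref{prop:contact} be replaced by $b\le a+1+\varepsilon$.
Indeed, the proof of Lemma~\ref{lem:continuation}, with $\gamma$ as an additional parameter, gives an analytic function $\widetilde b(a,\gamma)$ near $(2,1)$, with $\widetilde b(2,1)=3$, for which the first zero is multiple.
By \eqref{eq:variations} and \eqref{eq:gammaattwo},
\[
\partial_\gamma\widetilde b(2,1)=4-\frac{J_2}{J_1}<3.
\]
Thus $\widetilde b(2,\gamma)<3\gamma$ for $\gamma$ slightly larger than $1$, and $F$ takes a negative value by \eqref{eq:FI}.
The negative value persists for $b=\widetilde b(a,\gamma)$ with $a$ slightly less than $2$, while $b-a-1$ is arbitrarily small.

Three questions remain.
The first is whether Proposition~\ref{prop:contact} extends to $0<\gamma<1$, where the proof of Lemma~\ref{lem:renewal} no longer gives a sign.
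The second is whether $f$ is convex; Theorem~\ref{thm:general} proves only that the slopes of its chords from $a=1$ increase.
The third is to find the exact range in which the Dagum function is a correlation in one fixed dimension.

\begin{thebibliography}{99}

\bibitem{BMP}
C.~Berg, J.~Mateu and E.~Porcu,
\emph{The Dagum family of isotropic correlation functions},
Bernoulli \textbf{14} (2008), 1134--1149.

\bibitem{DU}
K.~Diethelm and K.~Usman,
\emph{On the highly accurate evaluation of Mittag-Leffler functions on $(-\infty,0]$},
preprint (2026), arXiv:2612.17506.

\bibitem{FPKM}
T.~Faouzi, E.~Porcu, I.~Kondrashuk and A.~Malyarenko,
\emph{A deep look into the Dagum family of isotropic covariance functions},
J. Appl. Probab. \textbf{59} (2022); arXiv:2106.14353.

\bibitem{FI}
J.~L. Fields and M.~E.~H. Ismail,
\emph{On the positivity of some ${}_1F_2$'s},
SIAM J. Math. Anal. \textbf{6} (1975), 551--559.

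\bibitem{HAV}
J.~W. Hanneken, B.~N.~N. Achar and D.~M. Vaught,
\emph{An alpha-beta phase diagram representation of the zeros and properties of the Mittag-Leffler function},
Adv. Math. Phys. (2013), Article 421685.

\bibitem{Kr}
V.~Krasniqi,
\emph{Noninteger completely monotonic degrees of Stirling remainders and their derivatives},
arXiv preprint, October 2026.

\bibitem{Moak}
D.~S. Moak,
\emph{Completely monotonic functions of the form $s^{-b}(s^2+1)^{-a}$},
Rocky Mountain J. Math. \textbf{17} (1987), 719--725.

\bibitem{PS}
A.~Yu. Popov and A.~M. Sedletskii,
\emph{Distribution of roots of Mittag-Leffler functions},
J. Math. Sci. \textbf{190} (2013), 209--409.

\bibitem{Pskhu}
A.~V. Pskhu,
\emph{On the real zeros of functions of Mittag-Leffler type},
Mat. Zametki \textbf{77} (2005), 592--599.

\bibitem{SKM}
S.~G. Samko, A.~A. Kilbas and O.~I. Marichev,
\emph{Fractional Integrals and Derivatives: Theory and Applications},
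Gordon and Breach, 1993.

\bibitem{SSV}
R.~L. Schilling, R.~Song and Z.~Vondra\v cek,
\emph{Bernstein Functions: Theory and Applications},
2nd ed., De Gruyter, 2012.

\bibitem{Wang}
M.~Wang,
\emph{Moments of Gamma type and three-parametric Mittag-Leffler function},
preprint (2024), arXiv:2410.19330.

\end{thebibliography}
\end{document}
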